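# A short proof of the Bondesan–Briant theorem on the flux-incompressible Maxwell–Stefan system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondesan and Briant proved global existence, uniqueness and exponential decay for the flux-incompressible Maxwell–Stefan system near a constant composition carried by a small divergence-free flow. We give a short, self-contained proof. In a suitable flux variable, the system is a constant-coefficient linear system plus one bilinear term. A single energy identity for the linear part then gives existence by contraction, decay and uniqueness. The constants are explicit, and the proof works in every dimension $d$ for every integer $s>d/2$.

## 1. The theorem

Fix a torus $\mathbb T^d=(\mathbb R/\ell\mathbb Z)^d$, an integer $N\ge2$, and coefficients $\Delta_{ij}=\Delta_{ji}>0$. The system for the concentrations $c_i$ and the velocities $u_i$, $1\le i\le N$, is
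$$
\partial_tc_i+\operatorname{div}(c_iu_i)=0,\qquad
-\nabla c_i=\sum_{j\ne i}\frac{c_ic_j}{\Delta_{ij}}(u_i-u_j),\qquad
\operatorname{div}\sum_ic_iu_i=0. \tag{1}
$$
A *weak solution* is a distributional solution with $c\in L^\infty(0,T;L^\infty)$ and $u\in L^2(0,T;L^\infty)$ for every $T<\infty$. The first equation makes $c$ weakly continuous in time, so $c(0)$ is defined.

Products and quotients of $N$-vectors are taken componentwise. Given $\bar c\in(0,\infty)^N$, put
$$
\|h\|_k^2=\sum_i\frac1{\bar c_i}\sum_{|\alpha|\le k}\|\partial^\alpha h_i\|_{L^2}^2 .
$$
This is the norm $H^k_x(\bar c^{-1/2})$ of [1]. The same norm without the weights is written $\|h\|_{H^k}$.

**Theorem.** *Let $s>d/2$ be an integer and let $\bar c\in(0,\infty)^N$. There are explicit constants $\delta,\lambda,C>0$, depending only on $s$, $N$, $(\Delta_{ij})$, $\bar c$ and the torus, with the following property.*

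*Let $\varepsilon\in(0,1]$, let $\bar u\in L^\infty(\mathbb R_+;H^s)$ be divergence-free, and let $(\tilde c^{\rm in},\tilde u^{\rm in})\in H^s\times H^{s-1}$. Put $c^{\rm in}=\bar c+\varepsilon\tilde c^{\rm in}$ and assume*
$$
\sum_i\tilde c_i^{\rm in}=0,\qquad \int_{\mathbb T^d}\tilde c^{\rm in}\,dx=0,\qquad
\|\tilde c^{\rm in}\|_{H^s}\le\delta,\qquad \|\bar u\|_{L^\infty_tH^s}\le\delta, \tag{2}
$$
$$
-\nabla\tilde c_i^{\rm in}=\sum_{j\ne i}\frac{c_i^{\rm in}c_j^{\rm in}}{\Delta_{ij}}(\tilde u_i^{\rm in}-\tilde u_j^{\rm in}),\qquad
\sum_ic_i^{\rm in}\tilde u_i^{\rm in}=0. \tag{3}
$$
*Then (1) has exactly one weak solution $c=\bar c+\varepsilon\tilde c$, $u_i=\bar u+\varepsilon\tilde u_i$ with $c(0)=c^{\rm in}$ and*
$$
\sum_ic_i\tilde u_i=0. \tag{4}
$$
*It satisfies $c_i\ge\frac23\bar c_i$. The pair $(\tilde c,\tilde u)$ belongs to $C([0,\infty);H^s\times H^{s-1})$ and equals $(\tilde c^{\rm in},\tilde u^{\rm in})$ at $t=0$. For all $t\ge0$,*
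$$
\|\tilde c(t)\|_s\le e^{-\lambda t}\|\tilde c^{\rm in}\|_s,\qquad
\|\tilde u(t)\|_{H^{s-1}}\le Ce^{-\lambda t}\|\tilde c^{\rm in}\|_s, \tag{5}
$$
*and*
$$
\int_0^\infty e^{2\lambda\tau}\|\tilde u(\tau)\|_{H^s}^2\,d\tau\le\frac{C^2}{2\lambda}\|\tilde c^{\rm in}\|_s^2. \tag{6}
$$

The case $d=3$, $s>3$ is the main theorem of Bondesan and Briant [1, Theorem 2.1]. In that case our uniqueness class contains their class $L^\infty_tH^s\times L^\infty_tH^{s-1}$.

The statement printed in [1] has three slips, concerning the coefficients in (3), the role of (4), and the exponent in (6). They are corrected above. Section 4 shows that the corrections are necessary.

## 2. Earlier work and what is new

**Earlier work.** The only earlier proof of this theorem that I know is the one in [1]. It has the following parts:

- a projection of the velocities off the kernel of a concentration-dependent matrix $A(c)$;
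- estimates for $A(c)$, its derivatives and its pseudoinverse;
- nonlinear $H^s$ energy estimates by Leibniz expansion;
- an iteration based on Kawashima's theory of variable-coefficient systems;
- a compactness argument, the Aubin–Lions–Simon theorem, and continuation in time;
- a separate nonlinear estimate for uniqueness.

Chen, Jiang and Luo [2] use the same projection for a non-isothermal model, again with $s>3$.

Without the prescribed flow $\bar u$, stability of constant states goes back to Giovangigli [3]. Bothe [4] proved local well-posedness using Perron–Frobenius theory and quasilinear parabolic theory. Herberg, Meyries, Prüss and Wilke [5] proved stability using maximal $L^p$ regularity and a generalized principle of linearized stability. Gallagher and Moussa [6] treat general systems $\partial_tU-\operatorname{div}(A(U)\nabla U)=f$ in $H^s(\mathbb T^d)$, $s>d/2$, using Fourier analysis and paraproducts, and obtain global solutions for small data. Bothe has recently obtained large-data global strong solutions for three species [7] and for additive friction coefficients [8]. Those two results do not cover general $N$ and $\Delta_{ij}$. Weak–strong uniqueness was proved by Huo, Jüngel and Tzavaras [9] using relative entropy.

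**What is new.** The contribution is the proof. We rewrite (1) as the system (8) below, where both the transport by $\bar u$ and the whole nonlinearity sit in one bilinear term containing no derivatives. Consequently, no nonlinear expression is ever differentiated, and the only linear problem to solve has constant coefficients. We need no parabolic existence theory, composition or commutator estimates, compactness, or continuation argument. The tools are Fourier series, the Sobolev product inequality, the contraction principle, Neumann series and Gronwall's lemma.

The proof also lowers the regularity required in [1] from $s\ge4$ to $s\ge2$, enlarges the uniqueness class, and gives the time regularity anticipated in [1, Remark 2.2(4)].

**Borrowed ideas.** The flux form of the Maxwell–Stefan law and its symmetrization are classical [3, 4, 10]. The weighted norm is that of [1]. Keeping the flux as an unknown is the viewpoint of implicit constitutive theory [11]. The lemma below is a form of the usual energy estimate for the heat equation; compare [6, Proposition 2.1]. Solving a quadratic problem by a contraction on the whole time axis is the method of Fujita and Kato [12].

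## 3. Proof

Write $m=\min_i\bar c_i$ and $M=\sum_i\bar c_i$.

### Step 1. Reduction to a quadratic system

Let $E=\{q\in\mathbb R^N:\sum_iq_i=0\}$, with the inner product $(q,q')=\sum_iq_iq_i'/\bar c_i$. For $p,q\in\mathbb R^N$ define the bilinear map
$$
Q(p,q)_i=\sum_{j\ne i}\frac{p_jq_i-p_iq_j}{\Delta_{ij}} .
$$
Then $Q(p,p)=0$, and $Q(p,q)\in E$ because $\Delta_{ij}=\Delta_{ji}$.

Let $B=Q(\bar c,\cdot):E\to E$. For $q=\bar cy$ and $q'=\bar cz$ in $E$,
$$
(Bq,q')=\sum_{i<j}\frac{\bar c_i\bar c_j}{\Delta_{ij}}(y_i-y_j)(z_i-z_j).
$$
Moreover,
$$
\sum_{i<j}\bar c_i\bar c_j(y_i-y_j)^2=M(q,q)-\Big(\sum_iq_i\Big)^2=M(q,q).
$$
Hence $B$ is self-adjoint on $E$, and
$$
\frac{M}{\max\Delta_{ij}}\le B\le\frac{M}{\min\Delta_{ij}}. \tag{7}
$$

We regard a flux $(F_i)_i$, with $F_i\in\mathbb R^d$, as $d$ vectors of $\mathbb R^N$. The maps $B$ and $Q(p,\cdot)$ act on each of these vectors. The second equation of (1) then reads $-\nabla c=Q(c,cu)$. Set
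$$
r=\tilde c,\qquad V=\bar c\,\bar u,\qquad F=c\tilde u+r\bar u,\qquad\text{so that}\qquad cu=V+\varepsilon F.
$$
Since $\operatorname{div}V=0$ and $Q(\bar c,V)=0$, the first two equations of (1) and the initial condition become
$$
\boxed{\ \partial_tr+\operatorname{div}F=0,\qquad \nabla r+BF=-Q(r,V+\varepsilon F),\qquad r(0)=\tilde c^{\rm in}.\ } \tag{8}
$$
Here $(r,F)$ takes values in $E\times E^d$. Indeed, the first and third equations of (1) give $\partial_t\sum_ic_i=0$. So $r\in E$ by (2), and then $F\in E^d$ by (4).

Conversely, let $(r,F)$ be an $E\times E^d$-valued solution of (8) with $c=\bar c+\varepsilon r>0$, and put $\tilde u=(F-r\bar u)/c$. Then (4) and the first two equations of (1) hold. The third holds because $\sum_ic_iu_i=M\bar u$.

### Step 2. The linear estimate

For $h$ of zero mean, Poincaré's inequality gives $\kappa\|h\|_{k+1}^2\le\|\nabla h\|_k^2$, with $\kappa=(1+\ell^2/4\pi^2)^{-1}$. Put
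$$
\nu=\min\Big\{1,\ \frac{M}{\max\Delta_{ij}},\ \frac{\kappa\min\Delta_{ij}}{M}\Big\}.
$$
By (7), $\nu\le B\le\kappa/\nu$. Below, "loc" refers to bounded subintervals of $[0,\infty)$.

**Lemma.** *Let $k\ge0$ be an integer, let $r^0\in H^k(\mathbb T^d;E)$ have zero mean, and let $g\in L^2_{\rm loc}H^k(\mathbb T^d;E^d)$. The system*
$$
\partial_tr+\operatorname{div}F=0,\qquad\nabla r+BF=g,\qquad r(0)=r^0 \tag{9}
$$
*has exactly one $E\times E^d$-valued solution in $L^2_{\rm loc}L^2$. For this solution $r\in C([0,\infty);H^k)$, the function $\|r\|_k^2$ is locally absolutely continuous, and for almost every $t$,*
$$
\frac d{dt}\|r\|_k^2+\nu\big(\|r\|_{k+1}^2+\|F\|_k^2\big)\le\frac1\nu\|g\|_k^2. \tag{10}
$$

*Proof.* On the Fourier mode $\xi$, system (9) reads
$$
\hat F=B^{-1}(\hat g-\mathrm i\xi\hat r),\qquad
\partial_t\hat r+|\xi|^2B^{-1}\hat r=-\mathrm iB^{-1}(\xi\cdot\hat g).
$$
This linear ODE gives uniqueness and shows that $r$ has zero mean. It also gives existence when the data have finitely many modes.

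For such data, take the squared norm of $B^{-1/2}\nabla r+B^{1/2}F=B^{-1/2}g$. The cross term is
$$
2(\nabla r,F)_k=-2(r,\operatorname{div}F)_k=\frac d{dt}\|r\|_k^2.
$$
Therefore
$$
\|r(t)\|_k^2+\int_0^t\Big(\|B^{-1/2}\nabla r\|_k^2+\|B^{1/2}F\|_k^2\Big)=\|r^0\|_k^2+\int_0^t\|B^{-1/2}g\|_k^2. \tag{11}
$$

For general data, apply (11) to differences of Fourier truncations. It shows that, for every $T$, the truncated solutions converge: $r$ in $C([0,T];H^k)$, and $\nabla r$ and $F$ in $L^2(0,T;H^k)$. The limit satisfies (9) and (11). Differentiating (11), and using $\nu\le B\le\kappa/\nu$ and Poincaré's inequality, gives (10). ∎

Integrating (10) with $k=s$ and using $\nu\le1$, we obtain
$$
[r,F]:=\max\big\{\|r\|_{L^\infty_t},\ \|r\|_{L^2_t},\ \|F\|_{L^2_t}\big\}\le\frac1\nu\big(\|r^0\|_s+\|g\|_{L^2_t}\big). \tag{12}
$$
Here and below, $\|\cdot\|_{L^p_t}$ is the $L^p(\mathbb R_+)$ norm of $\|\cdot\|_s$.

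### Step 3. Existence

Since $s>d/2$, we have the standard inequalities
$$
\|f\|_{L^\infty}\lesssim\|f\|_{H^s},\qquad \|fh\|_{H^k}\lesssim\|f\|_{H^s}\|h\|_{H^k}\quad(0\le k\le s).
$$
They follow, with computable constants, from the Cauchy–Schwarz and Young inequalities on the Fourier side. One uses $\sum_\xi\langle\xi\rangle^{-2s}<\infty$ and $\langle\xi+\zeta\rangle^k\le2^k\big(\langle\zeta\rangle^k+\langle\xi\rangle^s\langle\zeta\rangle^{k-s}\big)$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

Hence there is a computable $K$ such that, for $0\le k\le s$,
$$
\max_i\|h_i/\bar c_i\|_{L^\infty}\le K\|h\|_s,\qquad
\|Q(h,G)\|_k+\|hG/\bar c\|_k\le K\|h\|_s\|G\|_k. \tag{13}
$$
We now fix all the constants. None of them involves $\varepsilon$:
$$
R=\frac{\nu}{3K},\qquad \eta=\frac{\nu R}2,\qquad \delta=\eta\min\{m^{1/2},M^{-1/2}\},\qquad \lambda=\frac\nu6,\qquad C=\frac3\nu\sqrt{\frac dm}.
$$
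By (2), $\|\tilde c^{\rm in}\|_s\le\eta$ and $\|V\|_{L^\infty_t}\le\eta\le R/2$.

Let $X$ be the closed ball $\|g\|_{L^2_t}\le\eta$ in $L^2(\mathbb R_+;H^s(\mathbb T^d;E^d))$. For $g\in X$, let $(r,F)$ solve (9) with $r^0=\tilde c^{\rm in}$, and define
$$
\Phi(g)=-Q(r,V+\varepsilon F).
$$
By (12), $[r,F]\le2\eta/\nu=R$. Then (13) gives
$$
\|\Phi(g)\|_{L^2_t}\le K\big(\|r\|_{L^2_t}\|V\|_{L^\infty_t}+\|r\|_{L^\infty_t}\|F\|_{L^2_t}\big)\le\tfrac32KR^2=\eta .
$$
So $\Phi$ maps $X$ into $X$.

Let $g'\in X$ correspond to $(r',F')$. By bilinearity,
$$
Q(r,V+\varepsilon F)-Q(r',V+\varepsilon F')=\varepsilon Q(r,F-F')+Q(r-r',V+\varepsilon F'). \tag{14}
$$
Estimating as before, and applying (12) with zero initial datum to the difference, we find
$$
\|\Phi(g)-\Phi(g')\|_{L^2_t}\le K\big(R+\tfrac R2+R\big)\,[r-r',F-F']\le\tfrac56\|g-g'\|_{L^2_t}.
$$
Thus $\Phi$ has a fixed point $g$, and the corresponding $(r,F)$ solves (8) on all of $\mathbb R_+$. By (13), $|r_i|/\bar c_i\le KR\le\frac13$, so $c_i\ge\frac23\bar c_i$. By Step 1 we obtain a solution of (1) and (4).

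### Step 4. Decay

At the fixed point,
$$
\|g\|_s\le K\|r\|_s\big(\|V\|_s+\|F\|_s\big)\le\tfrac\nu3\big(\|r\|_s+\|F\|_s\big).
$$
The right side of (10) with $k=s$ is therefore at most $\frac{2\nu}9(\|r\|_s^2+\|F\|_s^2)$. Absorbing it into the left side gives
$$
\frac d{dt}\|r\|_s^2+4\lambda\|r\|_{s+1}^2\le0.
$$
Multiply by $e^{2\lambda t}$, use $\|r\|_s\le\|r\|_{s+1}$, and integrate:
$$
e^{2\lambda t}\|r(t)\|_s^2+2\lambda\int_0^te^{2\lambda\tau}\|r(\tau)\|_{s+1}^2\,d\tau\le\|\tilde c^{\rm in}\|_s^2. \tag{15}
$$
This contains the first estimate in (5).

### Step 5. The velocities

The field $J=c\tilde u=F-r\bar u$ lies in $L^2(\mathbb R_+;H^s(\mathbb T^d;E^d))$. Since $Q(c,c\bar u)=0$, the second equation of (1) says $-\nabla r=Q(c,J)$. Hence
$$
S_1J=-B^{-1}\nabla r,\qquad S_2(\bar c\tilde u)=J, \tag{16}
$$
where $S_1=I+\varepsilon B^{-1}Q(r,\cdot)$ acts on $E^d$-valued fields, and $S_2$ is multiplication by $1+\varepsilon r/\bar c$.

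Let $k\in\{s-1,s\}$. By (13), both operators are within distance $KR/\nu=\frac13$ of the identity in the operator norm induced by $\|\cdot\|_k$. By the Neumann series they have inverses of norm at most $\frac32$. These inverses are continuous in $t$, because $r\in C([0,\infty);H^s)$. Thus
$$
\bar c\tilde u=-S_2^{-1}S_1^{-1}B^{-1}\nabla r .
$$
This shows that $\tilde u\in C([0,\infty);H^{s-1})$ and that
$$
\|\tilde u\|_{H^k}\le\frac{\|\bar c\tilde u\|_k}{\sqrt m}\le\frac{9}{4\nu\sqrt m}\|\nabla r\|_k\le C\|r\|_{k+1}.
$$
Combined with (15), the case $k=s-1$ gives the second estimate in (5), and the case $k=s$ gives (6). In particular $u\in L^2_{\rm loc}L^\infty$, so $(c,u)$ is a weak solution.

By (3), the field $J^{\rm in}=c^{\rm in}\tilde u^{\rm in}$ is $E^d$-valued and $(J^{\rm in},\tilde u^{\rm in})$ satisfies (16) at $t=0$. Hence $\tilde u(0)=\tilde u^{\rm in}$.

### Step 6. Uniqueness

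Let $(c',u')$ be any weak solution satisfying (4) and $c'(0)=c^{\rm in}$. We assume neither smallness nor positivity for it. Let $(r',F')$ be the corresponding solution of (8).

The difference $(\rho,G)=(r-r',F-F')$ solves (9) with zero initial datum, and its source $g$ is minus the expression (14). Since $V+\varepsilon F'=c'u'$, estimate (13) with $k=0$ gives
$$
\|g\|_0\le\tfrac\nu3\|G\|_0+a(t)\|\rho\|_0 .
$$
Here $a(t)$ is a constant multiple of $\|c'u'(t)\|_{L^\infty}$, so $a\in L^2_{\rm loc}$. Now (10) with $k=0$ yields
$$
\frac d{dt}\|\rho\|_0^2+\frac{7\nu}9\|G\|_0^2\le\frac{2a(t)^2}\nu\|\rho\|_0^2 .
$$
Gronwall's lemma gives $\rho=0$, and then $G=0$. So $c'=c$ and $c'u'=cu$. Since $c>0$, we get $u'=u$. This proves the theorem. ∎

**Remark.** We have shown that $\tilde c\in C_tH^s\cap L^2_tH^{s+1}$ and $\tilde u\in C_tH^{s-1}\cap L^2_tH^s$. If also $\bar u\in C_tH^s$, then $\partial_t\tilde c=-\operatorname{div}(c\tilde u+\tilde c\bar u)$ lies in $C_tH^{s-2}$. This is the regularity anticipated in [1, Remark 2.2(4)].

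## 4. The three corrections to the printed statement

This section is not used in the proof.

**(a) The compatibility condition.** Hypothesis (iii) of [1, Theorem 2.1] has $\tilde c_i^{\rm in}\tilde c_j^{\rm in}$ where (3) has $c_i^{\rm in}c_j^{\rm in}$. Read literally, it would allow $\tilde c^{\rm in}=0$ with unequal initial velocities, contradicting the second equation of (1). This is a misprint. Remark 2.2(2) of [1] says that the hypothesis is the equation at $t=0$, and Theorem 4.5(iii) of [1] uses the correct coefficients.

**(b) The relation (4).** In [1] this relation is listed among the conclusions, but it must also be part of the uniqueness statement. Take $\bar u=0$ and zero initial perturbation. Then $c=\bar c$ solves (1) both with $u_i=0$ and with $u_i=\varepsilon te^{-t}e_1$ for all $i$, where $e_1$ is a coordinate vector. Both solutions are smooth and bounded, and they have the same initial data.

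Relation (4) says that the prescribed field $\bar u$ is the molar average velocity $\sum_ic_iu_i/\sum_ic_i$. This is exactly the setting in which [1] proves uniqueness; see Proposition 4.1, Remark 4.3 and Proposition 4.10 there. A solution that obeys (4) and attains its initial data must also obey (4) at $t=0$. This is the second condition in (3).

**(c) The exponential weight.** In place of (6), [1] prints a bound, uniform in $t$, for
$$
\int_0^te^{2\lambda(t-\tau)}\|\tilde u(\tau)\|_{H^s}^2\,d\tau .
$$
This quantity tends to infinity with $t$ unless $\tilde u\equiv0$, and $\tilde u\equiv0$ forces $\tilde c^{\rm in}=0$. So the printed bound fails for every nonzero datum. The weight should be $e^{2\lambda\tau}$ or $e^{-2\lambda(t-\tau)}$. Estimate (6) gives the bound with the first weight, and hence also with the second, which is smaller.
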